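\documentclass{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BSD}{\mathrm{BSD}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareFontEncoding{OT2}{}{}
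\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\numberwithin{equation}{section}

\begin{document}

\title[A uniform proof of BSD for conductor less than 5000]{A uniform proof of the Birch and Swinnerton-Dyer formula in analytic rank zero and one \\ for conductor less than 5000}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, for an elliptic curve over $\Q$ of analytic rank zero or one, the order of the Shafarevich-Tate group divides twice its conjectural value. One argument covers all primes, reduction types and Galois images. Combined with the tabulated conjectural values and the known nontrivial elements, this proves the Birch and Swinnerton-Dyer formula for every such curve of conductor less than 5000.
\end{abstract}

\maketitle

\section{Introduction}
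Let $E/\Q$ be an elliptic curve with conductor $N$, newform $f=\sum a_nq^n$, Tamagawa numbers $c_v$ and minimal differential $\omega$. Write $\Omega^+$ for the least positive real period of $\omega$ and $c_\infty\in\{1,2\}$ for the number of components of $E(\R)$. We always assume that $r=\ord_{s=1}L(E,s)$ is at most one. By modularity and the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, the group $E(\Q)$ has rank $r$, the group $\Sha(\Q,E)$ is finite, and the numbers
\[
L^*=\frac{L^{(r)}(E,1)}{\Omega^+\Reg(E(\Q))},\qquad
\#\Sha(\Q,E)_\an=\frac{L^*\cdot\#E(\Q)_\tors^2}{c_\infty\prod_vc_v}
\]
are rational. What remains of the Birch and Swinnerton-Dyer conjecture is one equality for each prime.

\begin{defn}
For a prime $p$, we say that $\BSD(E,p)$ holds if $\#\Sha(\Q,E)$ and $\#\Sha(\Q,E)_\an$ have the same valuation at $p$.
\end{defn}

\begin{thm}\label{main}
If $E/\Q$ has analytic rank at most $1$ and conductor $N<5000$, then $\BSD(E,p)$ holds for every prime $p$.
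\end{thm}

Miller \cite{Mil}, continuing \cite{GJPST}, proved this for all but eleven pairs $(E,p)$, which Creutz and Miller \cite{CrM} then settled. That proof bounds $\Sha(\Q,E)$ from above curve by curve. Depending on the prime, the reduction type, the Galois image and the presence of complex multiplication, it uses Heegner indices, $p$-adic $L$-series and regulators, or explicit descents. We replace all of these upper bounds by the following one.

\begin{thm}\label{bound}
If $E/\Q$ has analytic rank at most $1$, then $2\cdot\#\Sha(\Q,E)_\an$ is an integer divisible by $\#\Sha(\Q,E)$.
\end{thm}

Both theorems also follow from recent manuscripts of OpenAI \cite{OA1,OA2}, which establish the exact formula for every conductor. We use no result from them. Our point is that Theorem \ref{main} needs only one inequality, and that this inequality has a short proof. The opposite inequality, with its anticyclotomic and theta series arguments, is not needed, and neither is a separate theory at $p=2$.

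The closest earlier argument is the single-curve inequality of \cite{OA1}, proved there for odd $p$ and curves without complex multiplication. Ours has the same outline: use auxiliary tame characters to place Kato's class in a determinant lattice, and in rank one identify the class by a tame height formula. We carry out the first step with the kernel of a generic matrix, and the second by reading the intersection numbers already computed in \cite{GZ} through a discrete logarithm.

Other ideas are borrowed as well. Combining Kato's rational bound for twists with integrality at the prime $(p)$ is the method of Burungale and Tian \cite{BT2}. The use of the Ferrero--Washington theorem goes back to Coates and Sujatha \cite{CS}, and the choice of isogenous curve to Wuthrich \cite{Wut}. An Euler system divisibility at $(p)$ whose only image hypothesis is absolute irreducibility appears in \cite{HR}. For cyclotomic units, Gras \cite{Gra} observed that norm relations might replace derivative classes. Sections \ref{heights}--\ref{heegner} are tame versions of formulas of Rubin \cite{Rub} and Perrin-Riou \cite{PR}, for the pairing of Mazur and Tate \cite{MT1,MT2}.

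No computation enters Theorem \ref{bound}. To deduce Theorem \ref{main} we quote two kinds of published data, which we have not recomputed: the values of $\#\Sha(\Q,E)_\an$, and the existence of elements of $\Sha(\Q,E)$ when that value is not $1$. For elements of order $2$ and $4$ the record we quote is the descent output reported in \cite{Mil}. Nothing else is taken from that paper.

Sections \ref{zeta}--\ref{integrality} prove that Kato's class lies in the determinant lattice, and Sections \ref{heights}--\ref{heegner} compute this class in rank one. Theorems \ref{bound} and \ref{main} are deduced in Sections \ref{bounding} and \ref{tables}.

\section{Zeta elements}\label{zeta}
Fix a prime $p$, possibly $2$. The ratio $\#\Sha(\Q,E)_\an/\#\Sha(\Q,E)$ is an isogeny invariant \cite{Cas}. Until Section \ref{tables} we may therefore assume that $H^1(E(\C),\Z)$ is the image of $H^1(Y_1(N)(\C),\Z)$ in the quotient belonging to $f$; see \cite{Wut}. Put $T=T_pE$ and $V=T\otimes\Q_p$. Let $\log$ be the logarithm on $E(\Q_p)$ attached to $\omega$. A class in $H^1(\Q_p,V)$ with dual exponential $\beta\omega$ pairs with a point $Q$ to give $\pm\beta\log Q$.

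Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$, with group $\Gamma$, and put $\Lambda=\Z_p[[\Gamma]]$. Fix an integer $c>1$ with $c\equiv1\pmod{6pN}$. We call a field $F$ \emph{admissible} if it is real and abelian, of $p$-power degree and of conductor prime to $cpN$. We then write $G=\Gal(F/\Q)$, we let $S_F$ be the set of primes dividing $pN$ or ramified in $F$, and we let $\Pi_F$ be the Galois group of the maximal extension of $\Q$ unramified outside $S_F\cup\{\infty\}$. Put $S=S_\Q$ and $\Pi=\Pi_\Q$. For a $\Lambda[G]$-algebra $R$ put $T_R=T\otimes R$, where $\Pi_F$ acts on $R$ by the inverse of the tautological character. Finally, $\sigma_a$ is the automorphism raising roots of unity to the power $a$, and
\[
P_\ell=1-a_\ell\ell^{-1}\sigma_\ell^{-1}+\ell^{-1}\sigma_\ell^{-2},\qquad
\mathcal E=\prod_{v\in S}\frac{\#\tilde E_{\mathrm{ns}}(\F_v)}{v}.
\]

\begin{thm}[Kato]\label{kato}
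For admissible $F$ there are classes $\mathbf z_F\in H^1(\Pi_F,T_{\Lambda[G]})$ with the following properties, where $z_F=(c^2-c\sigma_c)^{-2}\mathbf z_F$.
\begin{enumerate}
\item If $F'\subset F$, then $\mathbf z_F$ maps to $\prod_{\ell\in S_F\setminus S_{F'}}P_\ell\cdot\mathbf z_{F'}$.
\item At a finite layer $L$ of $F\Q_\infty/F$, the dual exponential of $z_F$ is $\beta_L\omega$ with $\beta_L\in L$. For each character $\chi$ of $\Gal(L/\Q)$,
\[
\sum_\sigma\chi(\sigma)\sigma(\beta_L)=L_{S_F}(E,\chi,1)/\Omega^+,
\]
where the Euler factors at $S_F$ are omitted.
\item Let $\chi$ be a character of $G$ and let $\q\not\ni p$ be a height one prime of $R=\Z_p[\chi][[\Gamma]]$. Then $H^1(\Pi_F,T_R)_\q$ is free of rank one, the image of $z_F$ is nonzero, and
\[
\operatorname{length}H^2(\Pi_F,T_R)_\q\le\ord_\q(z_F)+\operatorname{length}H^2(\Q_p,T_R)_\q.
\]
The last term is at most $1$, and is $0$ unless $E$ is potentially multiplicative at $p$.
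\end{enumerate}
\end{thm}
\begin{proof}
Take the corestrictions of the classes ${}_{c,c}z_m^{(p)}(f,1,1,\xi,S_F)$ of \cite[\S8.1]{Kat}, with $\xi\in\mathrm{SL}_2(\Z)$. Part (1) is \cite[Prop.~8.12]{Kat}. Part (2) is \cite[Thms.~6.6, 9.7]{Kat}, apart from one integer factor: the value of the Manin symbol $\delta(f,1,\xi)\in H^1(E(\C),\Z)$ on the primitive real cycle. Manin symbols generate this lattice, so we choose $\xi$ making the factor prime to $p$, and divide by it.

Part (3) is \cite[Thms.~12.4, 12.5(1)--(3)]{Kat} for the twists of $f$; see also \cite{BT1} for complex multiplication. These statements allow every $p$ and every Galois image. Comparing dual exponentials shows that our class is Kato's, multiplied by a nonzero constant and by the Euler factors at $S_F\setminus\{p\}$. Passing from his cohomology over $\Z[1/p]$ to that of $\Pi_F$ adds the order of the same factors to the length of $H^2$.
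\end{proof}

To allow for the real place when $p=2$, we use the complex
\[
C(\Lambda[G])=\operatorname{Cone}\bigl(\RG(\Pi_F,T_{\Lambda[G]})\to(\tau_{\ge2}\RG(\R,T))\otimes\Lambda[G]\bigr)[-1],
\]
and we let $C(R)$ be its derived base change to $R$. There is an exact triangle
\begin{equation}\label{triangle}
\RG_c(\Pi_F,T_R)\to C(R)\to\bigoplus_{v\in S_F}\RG(\Q_v,T_R)\oplus\bigl([T\to T^-]\otimes R\bigr),
\end{equation}
in which $[T\to T^-]=\tau_{\le1}\RG(\R,T)$ lies in degrees $0,1$. The outer terms are perfect and commute with base change \cite{Fla,Nek}, so $C(R)$ is perfect. Its $H^1$ is contained in $H^1(\Pi_F,T_R)$, with equality when $R$ is $\Z_p$-flat.

Suppose that, over the total ring of fractions of $R$, the cohomology of $C(R)$ is free of rank one and lies in degree one. Then $\dd(R)=\det^{-1}C(R)$ is a lattice in $H^1\otimes\Frac R$. If $C(R)$ is represented by a matrix $R^{a+1}\to R^a$ in degrees $1,2$, then $\dd(R)$ is spanned by the vector of signed maximal minors. By Theorem \ref{kato}(3) we may define $u_F\in\Frac(\Lambda)[G]$, up to a unit of $\Lambda[G]$, by
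\[
\Lambda[G]\,z_F=u_F\,\dd(\Lambda[G]).
\]
Allowing ramification at a further prime $\ell$ changes the complex by the cone of $\mathrm{Frob}_\ell-1$ on $T_R(-1)$, which multiplies $\dd$ by $P_\ell$. By Theorem \ref{kato}(1), therefore, \emph{$u_F$ maps to a unit multiple of $u_{F'}$ when $F'\subset F$.}

\begin{lem}\label{lattice}
Take $F=\Q$ and put $\mathcal B=\#\Sha(\Q,E)\prod_vc_v/\#E(\Q)_\tors^2$. Then $H^2(\Pi,V)=0$ and $H^1(\Pi,V)$ is a line.
\begin{enumerate}
\item If $r=0$, then $\exp^*\dd(\Z_p)=\mathcal{EB}\,\Z_p\,\omega$.
\item If $r=1$ and $P$ generates $E(\Q)$ modulo torsion, then $\dd(\Z_p)=\mathcal{EB}\log(P)\,\Z_pP$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $H^i=H^i(C(\Z_p))$, and use $\sim$ for equality up to a $p$-adic unit. Since $\Sha(\Q,E)$ is finite, Poitou--Tate duality gives an exact sequence
\begin{multline*}
0\to E(\Q)\otimes\Z_p\to H^1\to\Hom(E(\Q_p),\Z_p)\to\Sel_{p^\infty}(E)^\vee\\
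\to H^2\to\bigoplus_{v\in S}E(\Q_v)[p^\infty]^\vee\to E(\Q)[p^\infty]^\vee\to0.
\end{multline*}
The real place is absent because $H^2$ is the kernel of restriction to $H^2(\R,T)$. Let $\log E(\Q_p)=p^i\Z_p$. The $|\omega|$-volume of $E(\Q_v)$ is $c_v\#\tilde E_{\mathrm{ns}}(\F_v)/v$, so the direct sum has order $\sim p^i\mathcal E\prod c_v$. Put $t=\#E(\Q)_\tors$.

If $r=0$, let $j$ be the index of the image of $H^1$ in $\Hom(E(\Q_p),\Z_p)$. Then $\exp^*H^1=jp^{-i}\Z_p\omega$ and $\#H^2\sim j^{-1}p^it\,\mathcal{EB}$. If $r=1$, the map to $\Sel_{p^\infty}(E)^\vee$ is injective, with cokernel of order $\sim p^{-i}\log(P)\#\Sha(\Q,E)$. Hence $H^1=E(\Q)\otimes\Z_p$ and $\#H^2\sim t\,\mathcal{EB}\log P$. In both cases $\dd(\Z_p)=(\#H^2/t)\cdot H^1/H^1_\tors$.
\end{proof}

\section{Cup products}\label{cups}
One construction will be used twice to choose auxiliary primes. Let $W,W'$ be continuous Galois representations over a local field $k$, with an equivariant pairing $\langle\ ,\ \rangle$ to $k(1)$. Let $x,y$ be $1$-cocycles in $W,W'$, and suppose that $x\cup y=\partial\varphi$ for a continuous cochain $\varphi$. Whenever $g-1$ is invertible on $W$, put
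\[
\Phi(g)=\varphi(g)-\langle\xi,y(g)\rangle,\qquad\text{where }\xi=(g-1)^{-1}x(g).
\]
This is continuous in $g$. On the closed subgroup generated by $g$ we have $x=\partial\xi$, so $\varphi-\xi\cup y$ is a cocycle there, and $\Phi(g)$ is its value at $g$.

\begin{lem}\label{commutator}
Let $\Pi_0$ be a subgroup acting trivially on $W$, $W'$ and $k(1)$. If $\Phi$ is defined and zero on a coset $g\Pi_0$, then $\langle x(h),y(h')\rangle=\langle x(h'),y(h)\rangle$ for all $h,h'\in\Pi_0$.
\end{lem}
\begin{proof}
We have $\varphi(g_1g_2)=\varphi(g_1)+g_1\varphi(g_2)-\langle x(g_1),g_1y(g_2)\rangle$. Each of $x,y$ takes the same value at $hh'$ as at $h'h$. Hence
\[
g^{-1}\bigl(\Phi(ghh')-\Phi(gh'h)\bigr)=\varphi(hh')-\varphi(h'h)=\langle x(h'),y(h)\rangle-\langle x(h),y(h')\rangle.\qedhere
\]
\end{proof}

We also recall two standard facts. The first is Sah's lemma: if a central element acts on $W$ by a scalar other than $1$, then $H^1$ vanishes. The second is the formula for the tame symbol. Let $\ell\equiv1\pmod{p^n}$, and view a surjection $\lambda:\F_\ell^\times\to\Z/p^n$ as a character of $\Gal(\Q(\mu_\ell)/\Q)$. The Kummer class $(a)$ of $a\in\Z_\ell^\times$ is unramified, takes the value $a^{(\ell-1)/p^n}\bmod\ell$ at Frobenius, and satisfies
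\begin{equation}\label{tame}
\operatorname{inv}_\ell(\lambda\cup(a))=\pm\lambda(a)\in\Z/p^n.
\end{equation}

\section{Integrality}\label{integrality}
We now prove that $u_\Q\in\Lambda$. Let $\O$ be the completion of $\Lambda_{(p)}$. Its residue field is the local field $k=\Frac\F_p[[\Gamma]]$, and $\O[G]$ is a complete local ring with the same residue field. A nontrivial element of $\Gamma$ is transcendental over $\F_p$, so the factors $P_\ell$ and $c^2-c\sigma_c$ are units of $\O[G]$. Thus $z_F\in H^1(C(\O[G]))$, and enlarging $S_F$ does not change $C(\O[G])$.

Put $W=T_k$ and $W'=\Hom(W,k(1))$. No prime splits completely in $\Q_\infty$, so neither module has invariants under the decomposition group of a finite prime. By duality $H^2(\Q_v,W)=0$ and $H^3_c(\Pi,W)=0$. It follows from \eqref{triangle} that $C(k)$ has cohomology only in degrees $1$ and $2$, of dimensions $a+1$ and $a$ for some $a\ge0$, and that $H^2_c(\Pi,W)$ maps onto $H^2(C(k))$.

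For a prime $\ell\equiv1\pmod{2p}$ outside $S$, choose a surjection $\lambda:\F_\ell^\times\to\F_p$. Twisting $W$ by the character $1+\lambda t$ over $k[t]/(t^2)$ gives a connecting map
\[
B_\ell:H^1(C(k))\to H^2(C(k)),\qquad x\mapsto\lambda\cup x.
\]

\begin{lem}\label{span}
For every $n\ge1$, the maps $B_\ell$ with $\ell\equiv1\pmod{2p^n}$ span the space of all linear maps $H^1(C(k))\to H^2(C(k))$. Finitely many $\ell$ may be excluded.
\end{lem}
\begin{proof}
By global duality \cite{Nek} and \eqref{triangle}, each linear form on $H^2(C(k))$ is cup product with a class $y\in H^1(\Pi,W')$ that is trivial at every $v\in S$. Let $L$ be generated by $E[p]$, $\mu_{2p^n}$ and the $p$th roots of the primes in $S$, and let $\Pi_0\subset\Pi$ be the subgroup fixing $L\Q_\infty$. Choose $\gamma\in\Pi$ trivial on $L$ but not on $\Q_\infty$. It is central in $\Pi/\Pi_0$ and acts on $W,W'$ by scalars $s,s^{-1}$ of infinite order. By Sah's lemma, restriction to $\Pi_0$ is injective on $H^1(\Pi,W)$ and on $H^1(\Pi,W')$.

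If $E[p]$ is not absolutely irreducible, then $L$ is a Galois $p$-extension of an imaginary abelian field, so its cyclotomic $\mu$-invariant is zero \cite{FW,Iwa}. The everywhere unramified homomorphism $y|_{\Pi_0}$ therefore has finite image. This image is stable under $s$, so it is zero. Thus $a=0$ and there is nothing to prove.

Suppose that $E[p]$ is absolutely irreducible and that the lemma fails. Then there is a relation $\sum_{i=1}^j\langle B_\ell x_i,y_i\rangle=0$, valid for all the primes in question, with the $x_i$ independent and $y_1\ne0$. Regard $x=(x_i)$ and $y=(y_i)$ as cocycles in $W^j$ and $W'^j$. The class $x\cup y\in H^2(\Pi,k(1))=\mathrm{Br}(\Z[1/S])[p]\otimes k$ is trivial at all $v\in S$, so $x\cup y=\partial\varphi$.

Let $\ell$ have a Frobenius $g$ that is trivial on $L$. Then $\lambda$ vanishes on the decomposition groups at $S$ and $\infty$. The class $B_\ell x$ lifts to the compactly supported class given by $\lambda\cup x$, trivialized by $0$ at those places and by $-\lambda\cup\xi$ at $\ell$. Since $\lambda\cup x\cup y=-\partial(\lambda\cup\varphi)$, we obtain
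\[
0=\langle B_\ell x,y\rangle=\pm\operatorname{inv}_\ell\bigl(\lambda\cup(\varphi-\xi\cup y)\bigr).
\]
By \eqref{tame} this says that $\Phi(g)=0$. By Chebotarev's theorem $\Phi$ vanishes on $\gamma\Pi_0$, and Lemma \ref{commutator} gives $\langle x(h),y(h')\rangle=\langle x(h'),y(h)\rangle$. Conjugating $h$ by $\gamma$ multiplies the left side by $s$ and the right side by $s^{-1}$, so both sides are zero.

Now $x(\Pi_0)$ spans $W^j$. Otherwise, by absolute irreducibility, a nontrivial linear combination of the $x_i$ would vanish on $\Pi_0$. Hence $y(\Pi_0)=0$, contradicting $y_1\ne0$.
\end{proof}

\begin{prop}\label{mu}
For every admissible $F$ we have $u_F\in\O[G]$.
\end{prop}
\begin{proof}
Put $R_0=\O[G]$, with maximal ideal $\m_0$, and represent $C(R_0)$ by its minimal model $R_0^{a+1}\to R_0^a$. We must show that $z_F\in\dd(R_0)$. This is clear if $a=0$, so let $a\ge1$.

Given $n$, choose $a(a+1)$ new primes $\ell_i\equiv1\pmod{2p^n}$ for which the $B_{\ell_i}$ form a basis. Let $F_n$ be the compositum of $F$ and the subfields of degree $p^n$ of the $\Q(\mu_{\ell_i})$. Its group ring over $\O$ is the quotient of $R_0[[t_1,\dots,t_{a(a+1)}]]$ by the elements $(1+t_i)^{p^n}-1$. These lie in $\m^n$, where $\m$ is the maximal ideal of the power series ring. Lift the matrix of the minimal model for $F_n$, and the vector $z_{F_n}$ in its kernel, to a matrix $M$ and a vector $\tilde z$ of power series. Then $M\tilde z\equiv0\pmod{\m^n}$.

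Modulo $\m_0$, the matrix $M$ has no constant term, and its coefficient of $t_i$ is a nonzero multiple of $B_{\ell_i}$. The entries of $M$ may therefore be taken as new variables. This identifies the power series ring with $R_0[[X_{ij}]]$ and $M$ with the generic matrix $X=(X_{ij})$, neither of which depends on $n$.

By the Hilbert--Burch theorem, the kernel of $X$ is spanned by its vector of signed maximal minors. By the Artin--Rees lemma, $\tilde z$ is congruent to a multiple of this vector modulo $\m^{n-n_0}$, with $n_0$ independent of $n$. Setting all $t_i=0$ recovers the minimal model of $C(R_0)$ and a unit multiple of $z_F$. Thus
\[
z_F\in\dd(R_0)+\m_0^{n-n_0}R_0^{a+1}
\]
for all large $n$, and Krull's intersection theorem finishes the proof.
\end{proof}

\begin{thm}\label{integral}
We have $u_\Q\in\Lambda$.
\end{thm}
\begin{proof}
This follows from Proposition \ref{mu} and Theorem \ref{kato}(3), once we remove the local term in the latter. That term occurs only if $E$ is potentially multiplicative at $p$. The only stable line in $V|_{G_{\Q_p}}$ then has a character whose square is $\cyc^2$. Let $\psi$ be a character of $\Gamma$ corresponding to $\q$. By local duality, the term vanishes unless $(\chi\psi)^{-2}=\cyc^2$ on $G_{\Q_p}$. This forces $\chi(\sigma_p)^2=1$. It also forces $\psi$ to be a zero of $\varpi=\gamma^2-\cyc(\gamma)^{-2}\in\Lambda$, where $\gamma$ is a fixed element of inertia generating $\Gamma$. Hence
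\[
\varpi u_F\in\Lambda[1/p][G]\cap\O[G]=\Lambda[G].
\]

Let $\psi$ be a zero of $\varpi$. The element $\psi(\varpi u_F)\in\Z_p[\psi][G]$ is killed by every $\chi$ with $\chi(\sigma_p)^2\ne1$, so it is invariant under $\sigma_p^2$. Its augmentation, a unit multiple of $\psi(\varpi u_\Q)$, is therefore divisible by the order of $\sigma_p^2$ in $G$. This order can be made arbitrarily large, since $p$ has order $p^n$ modulo any prime factor of $(p^{p^n}-1)/(p^{p^{n-1}}-1)$. Thus $\psi(\varpi u_\Q)=0$. As $\varpi$ has simple zeros and is prime to $p$, it divides $\varpi u_\Q$ in $\Lambda$.
\end{proof}

\section{Tame heights}\label{heights}
In this section and the next two we assume $r=1$. By \cite{FH} there is an imaginary quadratic field $K$, of discriminant $D$, in which all primes dividing $2N$ split and for which $L(E^D,1)\ne0$. In particular $D$ is odd and $D<-4$.

Let $Q\in E(\Q)$ be a nontorsion point on the identity component of the N\'eron model at every prime. Let $z\in H^1(\Pi,V)$ be the image of $z_\Q$. By Lemma \ref{lattice} we have $z=bQ$ for some $b\in\Q_p$, which we want to compute.

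The point $Q$ classifies an extension $\mathcal G$, over $\Z$, of the connected N\'eron model by $\mathbb G_m$. Lift $Q$ to $\tilde Q\in\mathcal G(\Z)$. For a good prime $\ell\equiv1\pmod{2p^n}$ and a surjection $\lambda:\F_\ell^\times\to\Z/p^n$, put
\[
e=\#\tilde E(\F_\ell),\qquad\eta=\lambda(e\tilde Q\bmod\ell).
\]
This makes sense because $e\tilde Q$ reduces into $\mathbb G_m$.

Let $x$ be a Kummer cocycle of $Q$. With a suitable sign for the Weil pairing, Galois acts on $T_p\mathcal G=\Z_p(1)\oplus T$ by $g(\alpha,\xi)=(g\alpha+\langle g\xi,x(g)\rangle,g\xi)$. A Kummer cocycle of $\tilde Q$ is then a pair $(\varphi,x)$ on $\Pi$ with $\partial\varphi=x\cup x$, so Section \ref{cups} applies with $y=x$. If $g$ is a Frobenius at $\ell$, then $e\xi\in T$ and
\[
e(\varphi(g),x(g))-(g-1)(0,e\xi)=(e\Phi(g),0).
\]
Hence, locally at $\ell$,
\begin{equation}\label{kummer}
e(\varphi-\xi\cup x)\text{ represents the Kummer class of }e\tilde Q\bmod\ell.
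\end{equation}

\begin{lem}\label{primes}
There are good primes $\ell=\ell_n\equiv1\pmod{2Dp^n}$, for all large $n$, such that $\lambda$ vanishes on every prime dividing $cpND$, and such that $a_\ell$, $e$ and $\eta$ have $p$-adic valuations bounded independently of $n$.
\end{lem}
\begin{proof}
Let $L$ be generated by $E[p^2]$, $\mu_{|D|}$ and all $p$-power roots of the primes dividing $cpND$. The representation $V$ is irreducible, and the Lie algebra of its image is $\mathfrak{gl}_2$ or a Cartan subalgebra \cite{Ser}. Neither is a quotient of the Lie algebra of $\Gal(L/\Q)$, which is solvable with abelianization of dimension one. So $\Gal(\overline\Q/L)$ has nontrivial image in $\mathrm{SL}(V)$. This image is normal in an irreducible group, so it is not unipotent. It therefore contains an element $g$ of trace different from $2$. The trace is $2$ modulo $p^2$, so it is also nonzero.

Let $\Pi_0$ be the group fixing $L(E[p^\infty])$. We claim that $x(\Pi_0)\ne0$. Choose $\gamma$ acting on $V$ by a scalar $s$ of infinite order. It acts by $s^2$ on the Kummer group $\Gal(L(E[p^\infty])/L_0)$, where $L_0=\Q(\mu_{|D|},E[p^\infty])$. If $x$ vanished on $\Pi_0$, it would therefore vanish on this group too, and so come from $\Gal(L_0/\Q)$. Sah's lemma would then make $Q$ a torsion point. This proves the claim.

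By irreducibility $x(\Pi_0)$ spans $V$. The Weil pairing is not symmetric, so by Lemma \ref{commutator} we can change $g$ within $g\Pi_0$ to arrange $\Phi(g)\ne0$. Now choose $\ell_n$ with Frobenius sufficiently close to $g$, and use \eqref{kummer}.
\end{proof}

Fix such a sequence and drop $n$ from the notation. We lift elements of $\Z/p^n$ to integers, and write $A\approx B$ if $A-B\to0$ in $\Q_p$. Signs $\pm$ may depend on $n$. Factors of bounded valuation can be cancelled, and we have $\ell\approx1$ and $e\approx2-a_\ell$.

Let $F\subset\Q(\mu_\ell)$ have degree $p^n$, so that $\lambda$ identifies $G$ with $\Z/p^n$. For $A=\sum A_\sigma\sigma\in\Q_p[G]$ put $A'=\sum A_\sigma\lambda(\sigma)$, and let $A(1)$ be the augmentation. For sequences with bounded denominators, $(AB)'\approx A'B(1)+A(1)B'$.

The modular element of \cite{MT2} is
\[
\theta=\frac1{\Omega^+}\sum_{a=1}^{\ell-1}\operatorname{Re}\Bigl(2\pi i\int_{i\infty}^{a/\ell}f(\tau)\,d\tau\Bigr)\sigma_a\in\Q[G].
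\]
It has bounded denominators. If $\tau(\chi)$ denotes the Gauss sum, then
\begin{equation}\label{birch}
\chi(\theta)=\tau(\chi)\frac{L(E,\bar\chi,1)}{\Omega^+}\quad(\chi\ne1),\qquad\theta(1)=(a_\ell-2)\frac{L(E,1)}{\Omega^+}.
\end{equation}
In particular $\theta(1)=0$. The formulas \eqref{birch} also hold for $E^D$, whose modular element and period we denote by $\theta_D$ and $\Omega_D^+$.

\begin{prop}\label{rubin}
We have $\mathcal E\,\theta'\log Q\approx\pm b\eta$.
\end{prop}
\begin{proof}
Since $\sigma_c=1$ in $G$, there is an integer $\nu\ne0$, independent of $n$, for which $\nu z_F$ gives an integral class in $H^1(\Pi_F,T_{\Z_p[G]})$. Enlarging $\nu$, we may assume that $\nu b\in\Z_p$ and that this class maps to $b_1x$ in $H^1(\Pi_F,T)$, where $b_1=\nu be/\ell$.

The prime $p$ splits in $F$. Fix an embedding $F\subset\Q_p$ and put $\Theta=\sum_\sigma\sigma(\beta_F)\sigma^{-1}$. Pairing our class with $Q$ at $p$ gives $\pm\nu\Theta\log Q\in\Z_p[G]$, so $\Theta$ has bounded denominators. The element $\mathfrak g=\sum_\sigma\sigma(\Tr_{\Q(\mu_\ell)/F}\zeta_\ell)\,\sigma\in\Z_p[G]$ has augmentation $-1$ and value $\tau(\chi)$ at $\chi\ne1$. Theorem \ref{kato}(2) and \eqref{birch} give $\mathfrak g\Theta=\mathcal E\theta$ and $\Theta(1)=0$. Hence $\Theta'\approx-\mathcal E\theta'$.

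Push the class forward along $\Z_p[G]\to(\Z/p^n)[t]/(t^2)$, $\sigma\mapsto1+\lambda(\sigma)t$. It is then represented by $b_1x+tx_1$, where $\partial x_1=b_1\lambda\cup x$. Thus
\[
x_1\cup x+b_1\lambda\cup\varphi
\]
is a $2$-cocycle on $\Pi_F$ with values in $\mu_{p^n}$, and its local invariants sum to zero.

At $v\in S\cup\{\infty\}$ the character $\lambda$ vanishes, so the invariant is the local pairing of $x_1$ with $x$. For $v=p$ this is $\pm\nu\Theta'\log Q$. For $v\ne p$ it is $\approx0$, because $x$ is locally killed by a fixed integer. At $\ell$, put $\xi_1=e\xi$. Then $e$ times the cocycle is
\[
(ex_1+b_1\lambda\cup\xi_1)\cup x+b_1\lambda\cup(e\varphi-\xi_1\cup x).
\]
The first term is a product of two cocycles, so its class is killed by $e$ and its invariant is $\approx0$. The second has invariant $\pm b_1\eta$, by \eqref{tame} and \eqref{kummer}. Therefore $e\nu\Theta'\log Q\approx\pm b_1\eta$, and we cancel $e\nu$.
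\end{proof}

\section{Eisenstein series}\label{eisenstein}
Let $\varepsilon$ be the character of $K$. For a factorization $D=D_1D_2$ into discriminants, let $\varepsilon_1,\varepsilon_2$ be the corresponding characters, and put $\delta_i=|D_i|$ and $\rho_{D_1}(j)=\sum_{d\mid j}\varepsilon_1(d)\varepsilon_2(j/d)$. For $0<j<m|D|/N$ and $d\mid j$, take the factorization with $\delta_2=\gcd(d,D)$ and put
\[
w(m,j,d)=\varepsilon_1(d)\,\varepsilon_2(-Nj/d)\,\rho_{D_1}(m|D|-jN).
\]
These are the coefficients of \cite[Ch.~IV]{GZ}, summed over the ideal classes of $K$. Define
\[
Z_m=\sum_{j,d:\ \ell\nmid j}w(m,j,d)\,\sigma_{j/d^2}\in\Z[G],\qquad\kappa=\frac{\sqrt{|D|}}{8\pi^2(f,f)}.
\]
Petersson products are not divided by the volume.

\begin{prop}\label{rankin}
Let $\chi$ be a character of $G$ with $\chi^2\ne1$. There is a form $g_\chi\in M_2(\Gamma_0(N))$ whose $m$th coefficient is $\chi(Z_{m\ell^3}-Z_{m\ell})$ whenever $\ell\nmid m$, and for which
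\[
(g_\chi,f)/(f,f)=-a_\ell\,\kappa\,\tau(\chi)^2L(E,\bar\chi,1)L(E^D,\bar\chi,1).
\]
\end{prop}
\begin{proof}
In this proof $z$ is a variable in the upper half plane. We use throughout that $\chi$ is trivial on $-1$ and on the divisors of $ND$, and that $\varepsilon_i(\ell)=\varepsilon(N)=1$.

For primitive characters $\psi_1,\psi_2$ with odd product, let
\[
[\psi_1,\psi_2](z)=\sum_{(u,v)\ne(0,0)}\frac{\psi_1(u)\psi_2(v)}{uz+v},
\]
summed by Hecke's method. If $\psi_2$ has conductor $\mathfrak f$, then
\begin{equation}\label{fourier}
[\psi_1,\psi_2](\mathfrak fz)=\text{constant}-\frac{4\pi i\,\tau(\psi_2)}{\mathfrak f}\sum_{u,v\ge1}\psi_1(u)\bar\psi_2(v)q^{uv}.
\end{equation}
The constant is zero if both characters are nontrivial. Put $M=N|D|\ell^2$ and
\[
\Psi=[\bar\chi,\chi\varepsilon](\ell|D|z)\cdot[1,\bar\chi^2\varepsilon](Mz)\in M_2(\Gamma_0(M)).
\]

We first pair $\Psi$ with $g=f(z)$ and with $g=f(\ell z)$. By M\"obius inversion, the terms of the second factor with $\gcd(v,N)>1$ form series of level $M/d$ with $1<d\mid N$. They contribute nothing, since $f$ is new. Unfolding the remaining terms and using $\tau(\chi\varepsilon)=i\sqrt{|D|}\tau(\chi)$ gives
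\[
(\Psi,g)=\frac{2\tau(\chi)}{\ell\sqrt{|D|}}\Bigl[L^{(N)}(2s-1,\bar\chi^2\varepsilon)\sum_{j\ge1}\bar\chi(j)\rho_D(j)a_j(g)j^{-s}\Bigr]_{s=1},
\]
where $L^{(N)}$ omits the Euler factors at $N$. Consequently
\begin{equation}\label{unfold}
(\Psi,f(\ell z))=0,\qquad(\Psi,f)=\frac{2\tau(\chi)}{\ell\sqrt{|D|}}L(E,\bar\chi,1)L(E^D,\bar\chi,1).
\end{equation}

Next we remove $D$ from the level. For $d\parallel M$, the Atkin--Lehner operator $W_d$ is given by $\gamma_d\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)$, where $\gamma_d\in\mathrm{SL}_2(\Z)$ is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $d$ and the identity modulo $M/d$. The trace of $\Psi|W_{\ell^2}$ to level $N\ell^2$ is
\[
h=\sum_{\delta_1\mid D}\Psi|W_{\ell^2}W_{\delta_1}U_{\delta_1}.
\]
In the lattice sums, $\gamma_d$ replaces a pair of indices $(u,v)$ by one congruent to $(v,-u)$ modulo $d$ and to $(u,v)$ modulo $M/d$. This gives
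\begin{align*}
\Psi|W_{\ell^2}&=\ell^{-1}[\chi,\bar\chi\varepsilon](\ell|D|z)\cdot[\bar\chi^2,\varepsilon](N|D|z),\\
\Psi|W_{\ell^2}W_{\delta_1}&=\frac{\varepsilon_1(N)}{\ell\delta_1}[\chi\varepsilon_1,\bar\chi\varepsilon_2](\ell\delta_2z)\cdot[\bar\chi^2\varepsilon_1,\varepsilon_2](N\delta_2z).
\end{align*}
Put $C_\chi=-16\pi^2\tau(\bar\chi)/(\ell^2|D|)$, and let $m>0$ be divisible by $\ell$. By \eqref{fourier} and $\tau(\varepsilon_2)^2=\varepsilon_2(-1)\delta_2$, the coefficient of $q^{m\delta_1}$ in the last product is
\[
C_\chi\,\varepsilon_2(-N)\sum_{\substack{u,v\ge1,\ \ell\nmid uv\\uvN<m\delta_1}}\rho_{D_1}(m\delta_1-uvN)\,\varepsilon_1(u)\varepsilon_2(v)\chi(v/u).
\]
Substitute $j=\delta_2uv$ and $d=\delta_2u$, and use $\rho_{D_1}(\delta_2i)=\varepsilon_1(\delta_2)\rho_{D_1}(i)$. Summing over $\delta_1$ gives $a_m(h)=C_\chi\,\chi(Z_m)$ for $\ell\mid m$.

Finally we remove $\ell$ from the level. The form $h_1=h|U_\ell$ has level $N\ell$. The traces of $h_1$ and $h_1|W_\ell$ to level $N$ are
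\[
g_0=h_1+h_1|W_\ell U_\ell,\qquad g_1=h_1|W_\ell+h_1|U_\ell.
\]
Thus $g_1|U_\ell-g_0=h|(U_\ell^3-U_\ell)$, and $g_\chi=(g_1|T_\ell-g_0)/C_\chi$ has the required coefficients. By adjointness,
\[
(g_0,f)=(h,\ell f(\ell z))=(\Psi,\ell f(\ell z)),\qquad(g_1,f)=(h,\ell^2f(\ell^2z))=(\Psi,f).
\]
The proposition now follows from \eqref{unfold} and $\tau(\chi)\tau(\bar\chi)=\ell$.
\end{proof}

\section{Heegner points}\label{heegner}
\begin{lem}\label{projector}
The projection of $M_2(\Gamma_0(N))$ onto $\C f$ can be written as a finite sum $\mathbf t=\sum\alpha_mT_m$, with $\alpha_m\in\Q$, over integers $m$ prime to $N$ with $\varepsilon(m)=-1$.
\end{lem}
\begin{proof}
The newform $f\otimes\varepsilon$ has level $ND^2$. In particular it is not $f$, so $V|_{G_K}$ is absolutely irreducible and $a_v\ne0$ for some inert prime $v$. A system of Hecke eigenvalues that agrees with $f$ at all split primes not dividing $N$ must therefore be that of $f$ or of $f\otimes\varepsilon$. The latter does not occur at level $N$. So the projection is a rational polynomial in the Hecke operators at such split primes. Multiply this polynomial by $T_v/a_v$ and expand.
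\end{proof}

Let $\mathbf x$ be the sum of the $h_K$ conjugates over $K$ of a Heegner point of discriminant $D$ on $X_0(N)$. Put $\mathbf c=\mathbf x-h_K(\infty)$ and $\mathbf d=\mathbf x-h_K(0)$. These divisors have the same class modulo torsion. Write $i_v$ for N\'eron's intersection number at a finite place $v$ of $K$, and $\langle\ ,\ \rangle_K$ for the canonical height pairing relative to $K$. We normalize $\hat h$ so that $\Reg(E(\Q))=\hat h(P)$; then $\langle Q,Q\rangle_K=2\hat h(Q)$.

\begin{thm}[Gross--Zagier]\label{gz}
We have $\langle\mathbf c,\mathbf{td}\rangle_K=\kappa L'(E,1)L(E^D,1)$. If $m$ is prime to $N$ and $\varepsilon(m)=-1$, then $\mathbf c$ and $T_m\mathbf d$ are disjoint, and
\[
\sum_vi_v(\mathbf c,T_m\mathbf d)\ln(\mathrm Nv)=\sum_{j,d}w(m,j,d)\ln(j/d^2).
\]
\end{thm}
\begin{proof}
See \cite[I, Thm.~6.1]{GZ} for the first formula, and \cite[III, \S9; IV, Prop.~4.6; V, \S1]{GZ} for the second. We have summed over ideal classes, and used that $m$ is not the norm of an ideal.
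\end{proof}

We will replace $\ln$ by $\lambda$, using the pairing of \cite{MT1,MT2}. Let $L$ be $\Q$ or $K$. Let $y_1,y_2$ be $L$-points of an abelian variety and its dual, both on the identity components of the N\'eron models, with $y_2$ reducing to zero above $\ell$. The fibre of the Poincar\'e biextension at $(y_1,y_2)$ is a line bundle over the integers of $L$, trivialized modulo each $v\mid\ell$. Choose a rational section $s$ that is a unit above $\ell$, and put
\begin{equation}\label{pairing}
\{y_1,y_2\}_L=\sum_{v\nmid\ell}\ord_v(s)\lambda(\mathrm Nv)-\sum_{v\mid\ell}\lambda(s\bmod v)\in\Z/p^n.
\end{equation}
This is independent of $s$, because $\ell$ splits in $L$ and $\lambda(-1)=0$. Like the canonical height, it is biadditive, it makes dual homomorphisms adjoint, and it doubles on passing from $\Q$ to $K$. The section $e\tilde Q$ shows that $\{Q,eQ\}_\Q=\pm\eta$.

On a Jacobian, two disjoint divisors of degree zero determine a section with $\ord_v(s)=i_v$, for the appropriate sign of the polarization. This section is multiplicative in each divisor, and is compatible with reduction at good primes where the divisors remain disjoint.

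\begin{prop}\label{tamegz}
We have $\displaystyle\theta'\approx\pm\frac{L'(E,1)}{\Omega^+\hat h(Q)}\,\eta$.
\end{prop}
\begin{proof}
Let $\pi:X_0(N)\to E$ be a modular parametrization, so that $\mathbf t=\pi^*\pi_*/\deg\pi$ on the Jacobian. Since $E^D(\Q)$ is finite, $\pi_*\mathbf c=I_KQ$ in $E(K)\otimes\Q$ for some $I_K\in\Q$. Put $H=2I_K^2/\deg\pi$. By Theorem \ref{gz},
\begin{equation}\label{H}
H=\kappa L'(E,1)L(E^D,1)/\hat h(Q).
\end{equation}
In particular $\kappa\Omega^+\Omega_D^+$ is rational. Fix a sufficiently divisible integer $\nu$, independent of $n$, and put $\mathbf b=\nu\mathbf{td}$. Its class is $(\nu I_K/\deg\pi)\pi^*Q$, so adjointness gives
\begin{equation}\label{adjoint}
\{\nu\mathbf c,e\mathbf b\}_K=\pm\nu^2H\eta.
\end{equation}
We now evaluate $Z'$ in two ways, where $Z=\sum_m\alpha_m(Z_{m\ell^3}-Z_{m\ell})$. We may assume that $\ell>m|D|$ for each $m$ in this sum.

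By Proposition \ref{rankin} and \eqref{birch}, the element $Z+a_\ell\kappa\Omega^+\Omega_D^+\theta\theta_D$ is killed by all $\chi$ with $\chi^2\ne1$. Its coefficients are therefore constant on cosets of $G^2$. They have bounded denominators, and the sum of $\lambda$ over such a coset is $\approx0$. Since $\theta(1)=0$, we obtain
\begin{equation}\label{analytic}
Z'\approx-a_\ell(a_\ell-2)\,\kappa\,\Omega^+L(E^D,1)\,\theta'.
\end{equation}

For the second evaluation, extend $\lambda$ to $\Q^\times$ by $\lambda(\ell)=0$. Put
\[
Y_m=\sum_{j,d}w(m,j,d)\lambda(j/d^2),
\]
now including the terms with $\ell\mid j$. Sort the terms of $Y_{m\ell^u}$ by $i=\ord_\ell(j)\le u$. The function $\rho_{D_1}$ contributes a factor $i+1$, and there are $i+1$ choices for $\ord_\ell(d)$. Hence $Y_{m\ell^u}=\sum_{i=0}^u(i+1)^2Z'_{m\ell^{u-i}}$ in $\Z/p^n$. As $\sum(i+1)^2X^i=(1-X^2)/(1-X)^4$, this yields
\begin{equation}\label{difference}
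Z'_{m\ell^3}-Z'_{m\ell}=Y_{m\ell^3}-4Y_{m\ell^2}+6Y_{m\ell}-4Y_m.
\end{equation}

Accordingly, put $\mathcal T=T_{\ell^3}-4T_{\ell^2}+6T_\ell-4$. We compute $\{\nu\mathbf c,e\mathcal T\mathbf b\}_K$ using the section given by the two divisors. By the Eichler--Shimura congruence, $T_{\ell^u}$ multiplies an $\F_\ell$-rational divisor by $1+\ell+\dots+\ell^u$. For large $n$, the finitely many divisors $T_m\mathbf d$ in $\mathbf b$ remain disjoint from $\mathbf c$ above $\ell$. The same is then true of $\mathcal T\mathbf b$, which reduces to $(\ell-1)^3\mathbf b$. Since the class of $e\mathbf b$ already reduces to zero, the section reduces to an $(\ell-1)^3$th power in $\F_\ell^\times$. So the second sum in \eqref{pairing} vanishes.

The first sum is given by Theorem \ref{gz}. Logarithms of primes are linearly independent over $\Q$, so $\ln$ may be replaced there by $\lambda$. Together with \eqref{difference}, this gives
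\[
\{\nu\mathbf c,e\mathcal T\mathbf b\}_K\approx\nu^2eZ'.
\]
On the other hand, $\mathcal T$ multiplies the class of $\mathbf b$ by $a_{\ell^3}-4a_{\ell^2}+6a_\ell-4\approx a_\ell(a_\ell-2)^2$. By \eqref{adjoint} and $e\approx2-a_\ell$, it follows that
\[
Z'\approx\pm a_\ell(a_\ell-2)H\eta.
\]
Compare this with \eqref{analytic}, insert \eqref{H}, and cancel using Lemma \ref{primes}.
\end{proof}

\section{Bounding the order of $\Sha(\Q,E)$}\label{bounding}
\begin{proof}[Proof of Theorem \ref{bound}]
By Theorem \ref{integral} we have $z_\Q\in\dd(\Lambda)$. By Lemma \ref{lattice}, the localization of $C(\Lambda)$ at the augmentation ideal is a free module of rank one in degree one. Determinants commute with base change, so the image $z\in H^1(\Pi,V)$ of $z_\Q$ lies in $\dd(\Z_p)$.

If $r=0$, Theorem \ref{kato}(2) gives $\exp^*z=\mathcal EL^*\omega$. If $r=1$, we combine Propositions \ref{rubin} and \ref{tamegz} and cancel $\eta$, whose valuation is bounded. This gives
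\[
z=\pm\mathcal E\,\frac{L'(E,1)}{\Omega^+\hat h(Q)}\log(Q)\,Q=\pm\mathcal EL^*\log(P)\,P.
\]
In either case Lemma \ref{lattice} shows that
\[
\frac{L^*}{\mathcal B}=c_\infty\cdot\frac{\#\Sha(\Q,E)_\an}{\#\Sha(\Q,E)}
\]
lies in $\Z_p$. This holds for every $p$, and $c_\infty$ divides $2$.
\end{proof}

\section{Curves of conductor $N<5000$}\label{tables}
By isogeny invariance, it is enough to treat optimal curves. For those of analytic rank at most one and conductor less than $5000$, we use the following published data.

\begin{enumerate}
\item The number $\#\Sha(\Q,E)_\an$ is the square of a divisor of $4\cdot3\cdot5\cdot7$. This is read from Cremona's tables \cite{Cre}; the curves with value other than $1$ are listed in \cite{CM}. In rank one the tabulated values are numerical approximations. They determine the exact values, which lie in $\frac12\Z$ by Theorem \ref{bound}.
\item If $m\in\{2,3,4,5,7\}$ and $m^2$ divides $\#\Sha(\Q,E)_\an$, then $\Sha(\Q,E)$ has an element of order $m$. For $m=3,5$, Fisher \cite{Fis1} gives explicit equations for such elements. The case $m=7$ arises only for the curve 3364c1, for which see \cite[p.~88]{Gri} or \cite{Fis2}. For $m=2,4$, the elements are those found by the $2$- and $4$-descents reported in \cite[\S7]{Mil}.
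\end{enumerate}
Neither item gives an upper bound for any part of $\Sha(\Q,E)$.

\begin{proof}[Proof of Theorem \ref{main}]
The Cassels pairing on the finite group $\Sha(\Q,E)$ is alternating and nondegenerate \cite{Cas}, so this group has the form $A\times A$. By (1) and (2), its order is a multiple of $\#\Sha(\Q,E)_\an$. By Theorem \ref{bound}, the quotient of the two numbers is $1$ or $2$. Both numbers are squares, so they are equal.
\end{proof}

\end{document}
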